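# The most algebraic irrational cubic fourfolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laza attached to a smooth cubic fourfold $X$ an algebraicity index $\kappa_X$ and proved that $\kappa_X>1$ forces $X$ to have an associated K3 surface. We prove that it forces $X$ to be rational. More generally, every cubic with $\kappa_X\ge 1/3$ is rational, apart from the very general members of seven explicit families. Combined with the recent integral K3 obstruction to rationality, this decides rationality for every cubic with $\kappa_X\ge1/3$ and answers Laza's question on the most algebraic irrational cubics.

## 1. Introduction

Let $X\subset\mathbb P^5_{\mathbb C}$ be a smooth cubic fourfold and $\eta$ the square of the hyperplane class. Let $A(X)=H^4(X,\mathbb Z)\cap H^{2,2}$, let $A_0(X)=\eta^\perp\subset A(X)$, and let $T(X)=A(X)^\perp$. Put
$$\rho_X=\operatorname{rank}A_0(X)\le 20,\qquad \kappa_X=2^{\rho_X}/\det A(X).$$
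A very general cubic has $\kappa_X=1/3$. We say that $X$ *has an associated K3 surface* if $T(X)(-1)$ embeds primitively in the K3 lattice. Equivalently, $X$ lies in a Hassett divisor $\mathcal C_d$ with $d$ not divisible by $4$, $9$, or an odd prime $\equiv 2 \bmod 3$ ([H2], [AT]; see [YY, §1]).

### Previous results

Laza [L] asked which *irrational* cubics maximize $\kappa_X$, and solved a Hodge-theoretic substitute for this question. A cubic without associated K3 surface has $\kappa_X\le1$. Equality forces an Eckardt point, and it holds for the very general cubic with an Eckardt point. Yang and Yu [YY] later gave a numerical criterion for the existence of an associated K3 surface.

Katzarkov, Kontsevich, Pantev and Yu [KKPY] proved that the very general cubic is irrational, and Fay [F] treated the very general members of infinitely many Hassett divisors. Guéré [G], building on [O], showed that a rational cubic has an associated K3 surface. Hence Laza's extremal cubics are irrational.

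These results give no upper bound for $\kappa$ on irrational cubics. To deduce one from Laza's theorem, one needs the other half of the Hassett–Kuznetsov conjecture: that an associated K3 surface implies rationality. This is known on $\mathcal C_{14},\mathcal C_{26},\mathcal C_{38},\mathcal C_{42}$ [BRS, RS1, RS2] and on various loci of codimension two, such as those of [H1, AHTV, H3]. According to the preprint [O], it is false in general.

### New results

**Theorem 1.** *Let $X$ be a smooth cubic fourfold with $\kappa_X\ge1/3$. Then $X$ is rational, or $(\kappa_X,A_0(X))$ is one of the following seven pairs.*

| $\kappa_X$ | $A_0(X)$ | $\rho_X$ | auxiliary lattice $\Gamma$ (§3) |
|---|---|---|---|
| $1$ | $E_6(2)$ | 6 | $E_8$ |
| $1/2$ | $A_5(2)$ | 5 | $E_7$ |
| $1/2$ | $(E_6\oplus A_1)(2)$ | 7 | $E_8\oplus A_1$ |
| $1/3$ | $0$ | 0 | $A_2$ |
| $1/3$ | $(A_2\oplus A_2)(2)$ | 4 | $E_6$ |
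| $1/3$ | $(E_6\oplus A_2)(2)$ | 8 | $E_8\oplus A_2$ |
| $1/3$ | $E_8(2)$ | 8 | $E_8\oplus A_2$ |

*The cubics in each row are the very general members of a nonempty irreducible family of dimension $20-\rho_X$. They have no associated K3 surface.*

In particular, **every cubic with $\kappa_X>1$ is rational**, and an irrational cubic has $\kappa_X=1$, $\kappa_X=1/2$, or $\kappa_X\le 1/3$. Theorem 1 does not depend on [KKPY], [G] or [O]. Adding the obstruction of [G, O] gives a complete answer in this range.

**Corollary 2.**

1. *A cubic with $\kappa_X\ge1/3$ is rational if and only if it has an associated K3 surface. The irrational ones are exactly those in the table.*
2. *The maximum of $\kappa_X$ over irrational cubics is $1$. It is attained exactly by the cubics with an Eckardt point and $\rho_X=6$.*

The proof turns the known rationality constructions into restrictions on the short vectors of $A(X)/\mathbb Z\eta$. The main step, Theorem 5, uses the geometry of numbers to show that a lattice of small determinant obeying these restrictions must be even.

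## 2. The lattice of an irrational cubic

Let $L=A(X)/\mathbb Z\eta$, of rank $n=\rho_X$. Define on $L$
$$Q(v)=\tfrac12\big(3v^2-(\eta\cdot v)^2\big),\qquad B(u,v)=3\,u\cdot v-(\eta\cdot u)(\eta\cdot v),\qquad \varepsilon(v)=\eta\cdot v \bmod 3 .$$
Since $\eta$ is characteristic, $Q$ is integer valued. It is positive definite, and $Q(u+v)=Q(u)+Q(v)+B(u,v)$. Moreover
$$Q\equiv\varepsilon^2,\qquad B(u,v)\equiv-\varepsilon(u)\varepsilon(v)\pmod 3. \tag{1}$$
A primitive vector $v\in L$ gives a labelling of discriminant $2Q(v)$, so that $X\in\mathcal C_{2Q(v)}$.

We give $L$ the Euclidean norm $|v|^2=Q(v)/3$. Gram determinants of $L$ and its sublattices refer to this norm. The projection of $A(X)$ orthogonally to $\eta$ has intersection form $2|v|^2$ and determinant $\det A(X)/3$. Therefore
$$\det L=\frac1{3\kappa_X}. \tag{2}$$

**Lemma 3.** *For every $X$ the following holds.*

**(P0)** *A subspace of $L/2L$ on which $Q \bmod 2$ vanishes has dimension at most $10$. The radical of $B\bmod 2$ has dimension at most $22-n$.*

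*Proof.* The lattice $A_0(X)=\ker\varepsilon$ has index $1$ or $3$ in $L$. It is primitive in $\Lambda=H^4(X,\mathbb Z)_{\rm prim}\cong A_2\oplus E_8^2\oplus U^2$. So $(L/2L,Q)$ embeds in $(\Lambda/2\Lambda,\,v^2/2)$. The latter is the sum of an anisotropic plane and ten hyperbolic planes. It is thus nondegenerate of dimension $22$ and Witt index $10$. ∎

**Proposition 4.** *If $X$ is irrational, then (P1) and (P2) hold. If also $n\ge3$, then (P3) holds.*

**(P1)** *$Q$ takes none of the values $1,3,7,13,19,21$.*

**(P2)** *If $Q(u)\in\{4,12\}$, then $B(u,L)\subset2\mathbb Z$.*

**(P3)** *If $Q(u)=9$, then $\varepsilon=0$ on $L$ and $B(u,L)\subset9\mathbb Z$.*

*Proof.* We use that all classes in $A(X)$ are algebraic [V2], and that the rational cubics form a countable union of Zariski closed subsets of moduli [KT].

(P1) These values are squarefree, so a vector taking one of them is primitive. Smooth cubics have no labelling of discriminant $2$ or $6$ [V1, H2]. All members of $\mathcal C_{14},\mathcal C_{26},\mathcal C_{38},\mathcal C_{42}$ are rational [BRS, RS1, RS2, KT]. This proves (P1). It follows that vectors with $Q=4$, $9$ or $12$ are primitive.

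(P2) If $Q(u)=4$, then $\pm u$ lifts to a class $P$ with $P^2=3$ and $\eta\cdot P=1$. This is the class of a plane [V1]. We have $B(u,v)\equiv(\eta-P)\cdot v \pmod 2$. If this number is odd for some $v$, then $X$ is rational by [H1].

If $Q(u)=12$, then $u$ lifts to a class $W$ with $\eta\cdot W=6$ and $W^2=20$, and $B(u,v)\equiv W\cdot v\pmod 2$. If this number is odd, the saturation of $\langle\eta,W,v\rangle$ has a basis $\eta,W,M$ with $W\cdot M$ odd. Every smooth cubic with such a saturated lattice is rational by [H3, Theorem 2.1].

(P3) Lift $u$ to $w\in A_0(X)$, so that $w^2=6$. We claim that *$X$ is rational if $3\nmid(2\eta+w)\cdot v$ for some $v\in A(X)$.* Applied to $w$ and $-w$, the claim shows that $3$ divides $\eta\cdot v$ and $w\cdot v$ for all $v$, which is (P3).

The claim extends the result of [AHTV] to every such $X$. By [AHTV, Theorem 2], a general $Y\in\mathcal C_{18}$ contains an elliptic ruled surface $T$ of degree six. The quadrics through $T$ define a fibration $\operatorname{Bl}_TY\to\mathbb P^2$ in sextic del Pezzo surfaces. The fibre class has degree $6$ and square $18$, so it equals $2\eta+w'$ with $w'\in A_0(Y)$ and $w'^2=6$.

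The moduli space of pairs $(Y,w')$ with $w'\in A_0(Y)$ and $w'^2=6$ is irreducible. Indeed, $w'$ has divisibility one in $\Lambda$ because discriminant $2$ does not occur, and such vectors form one monodromy orbit by Eichler's criterion. So for $(Y,w')$ in a dense Zariski open subset $\mathcal U$ of this space, there is a fibration as above with fibre class $2\eta+w'$.

For a ruling $\ell\subset T$ we have $\deg N_{T/Y}|_\ell=3-2=1$. The surface $\mathbb P(N_{T/Y}|_\ell)$ therefore has degree $\deg N^\vee_{T/Y}(2)|_\ell=3$ over $\mathbb P^2$. A sextic del Pezzo surface with a zero-cycle of degree one is rational over its ground field [AHTV, Proposition 8]. This proves the claim for pairs in $\mathcal U$.

Now consider $(X,w)$ and $v$. The classes $\eta,w,v$ are independent, because $2\eta+w$ pairs into $6\mathbb Z$ with the saturated lattice $\langle \eta,w\rangle$. Since $n\ge3$, we may choose $v'\in A(X)$ independent of them. Let $S$ be the germ of the Hodge locus of $w$ in the deformation space of $X$. By local Torelli, the loci $S_j\subset S$ where $v+3jv'$ remains a Hodge class, for $j\in\mathbb Z$, are distinct smooth hypersurface germs.

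Only finitely many $S_j$ lie in the complement of $\mathcal U$. Any other $S_j$ has a dense open subset of rational cubics. By [KT] and Baire's theorem, that $S_j$ lies in a closed set of rational cubics. So $X$ is rational. ∎

Call a subset of $L$ *even* if $Q$ takes only even values on the subgroup it generates. Equivalently, $Q$ and $B$ are even on the subset. By (P0), an even set meets at most $1023$ nonzero classes modulo $2L$, and an even primitive sublattice has rank at most $10$.

**Theorem 5.** *Let $Q$ be a positive definite integer valued quadratic form on a lattice $L$ of rank $3\le n\le20$, and let $\varepsilon:L\to\mathbb Z/3$ be linear. Assume (1), (P0)–(P3), and $\det L\le1$. Then $L$ is even.*

## 3. Even sublattices

Fix an isomorphism $A_2^*/A_2\cong\mathbb Z/3$. For an even sublattice $K\subset L$, put
$$\Gamma(K)=\{(\alpha,v)\in A_2^*\oplus K:\ \alpha \bmod A_2=\varepsilon(v)\},$$
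with norm $\alpha^2+|v|^2$. If $\varepsilon(v)=0$, both terms are even integers. Otherwise they lie in $\frac23+2\mathbb Z$ and $\frac43+2\mathbb Z$. So $\Gamma(K)$ is an even positive definite lattice in the usual sense. It contains $A_2$ with quotient $K$, whence
$$\det\Gamma(K)=3\det K. \tag{3}$$

**Lemma 6.** *The even positive definite lattices of rank between $2$ and $12$ and determinant at most $3$ are*

- *$E_8$, of determinant $1$;*
- *$E_7$ and $E_8\oplus A_1$, of determinant $2$;*
- *$A_2$, $E_6$ and $E_8\oplus A_2$, of determinant $3$.*

*Consequently, an even sublattice $K\subset L$ of rank $j\le10$ has $\det K\ge1$ if $j\ne5,6,7$. For $j=5,6,7$ it has $\det K\ge\frac23,\frac13,\frac23$ respectively.*

*Proof.* The list is classical (see [CS]). By Milgram's formula, the rank is $8$ for determinant $1$, it is $7$ or $9$ for determinant $2$, and it is $2$, $6$ or $10$ for determinant $3$. In the last five cases, glue with $A_1,E_7,E_6,A_2,E_6$ respectively. The result is even unimodular of rank $8$ or $16$. In rank $16$ it contains $E_6$, so it is $E_8^2$. Taking orthogonal complements gives the list. The last assertion follows from (3). ∎

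## 4. Tools

From here to the end of §5 we assume the hypotheses of Theorem 5. A *$j$-vector* is a vector with $Q=j$, and $N_j$ is the number of $j$-vectors. By (1) and (P1), the positive values of $Q$ below $16$ lie in $\{4,6,9,10,12,15\}$. The only possible odd values below $25$ are $9$ and $15$.

**Hermite constants.** For $m=1,\dots,8$ we have $\gamma_m^m=1,\frac43,2,4,8,\frac{64}3,64,256$ [CS]. Blichfeldt's bound [B] is $\gamma_m\le\frac2\pi\big((\frac m2+1)!\big)^{2/m}$, and its right side increases with $m$. It gives
$$\gamma_9<2.25,\quad\gamma_{10}<2.38,\quad\gamma_{11}<2.51,\quad\gamma_{12}<2.64,\quad\gamma_m<3.29\ \ (m\le17).$$

**Poisson summation.** The following is a Gaussian instance of the method of Cohn and Elkies [CE].

**Lemma 7.** *If $a,M>0$ and $2aM\ge n$, then*
$$\sum_{Q(v)<M}\Big(1-\frac{Q(v)}M\Big)e^{-aQ(v)}\ \ge\ \Big(\frac{\pi}{3a}\Big)^{n/2}\Big(1-\frac n{2aM}\Big).$$

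*Proof.* Apply $1+M^{-1}\frac{d}{da}$ to the identity
$$\sum_{v\in L}e^{-aQ(v)}=(\det L)^{-1/2}\Big(\frac\pi{3a}\Big)^{n/2}\sum_{y\in L^*}e^{-\pi^2|y|^2/(3a)}.$$
On the left, the terms with $Q(v)\ge M$ become nonpositive. On the right, the term of $y$ is multiplied by $1-\frac n{2aM}+\frac{\pi^2|y|^2}{3a^2M}\ge0$. Keep only $y=0$, and use $\det L\le1$. ∎

Take $(a,M)=(3/4,15)$ and round the coefficients up. If $N_4=0$, we obtain
$$\sigma:=1+0.00667N_6+0.00047N_9+0.000185N_{10}+0.000025N_{12}\ \ge\ \Phi(n), \tag{4}$$
where $\Phi(n)=(4\pi/9)^{n/2}(1-2n/45)$. We have the following values.

| $n$ | 3 | 4 | 6 | 9 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|
| $\Phi(n)>$ | 1.42 | 1.60 | 1.99 | 2.69 | 4.17 | 4.03 | 3.12 |

Since $\Phi$ is log-concave, its minimum on an interval is attained at an endpoint. Hence
$$\Phi(n)>1+n/10\qquad(3\le n\le20). \tag{5}$$

Next take $(a,M)=(\log2,16)$. The right side of Lemma 7 exceeds $6.04$ at $n=13$ and $6.08$ at $n=20$. By log-concavity it exceeds $6$ in between. Multiplying by $2^{14}$, we find that if $13\le n\le20$ and $N_9=N_{15}=0$, then
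$$16384+768N_4+160N_6+6N_{10}+N_{12}>98304. \tag{6}$$

**Congruent vectors.**

**Lemma 8.** *Suppose $x\equiv y\bmod 2L$, $x\ne\pm y$, and $Q(x),Q(y)\in\{10,12\}$. Then one of the following holds.*

- *Both are $10$-vectors, and $(x\pm y)/2$ are a $4$-vector and a $6$-vector, orthogonal to each other.*
- *Both are $12$-vectors, $x\perp y$, and $(x\pm y)/2$ are $6$-vectors.*

*Proof.* Put $p=(x+y)/2$ and $u=(x-y)/2$. Then $Q(p)+Q(u)=\frac12(Q(x)+Q(y))\in\{10,11,12\}$. The only possibilities are $4+6$ and $6+6$. Finally, $B(p,u)=\frac12(Q(x)-Q(y))$ and $B(x,y)=2(Q(p)-Q(u))$. ∎

**Flags.** Let $0=K_0\subset K_1\subset\cdots$ be primitive sublattices with $\operatorname{rank}K_i=i$. Put $a_i=\det K_i/\det K_{i-1}$; these are the squared Gram–Schmidt lengths. Rounding coordinates successively shows that every point of $K_k\otimes\mathbb R$ is within squared distance $\frac14\sum_{i\le k}a_i$ of $K_k$.

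**Lemma 9.** *If $K_k$ is even and $K_{k+1}$ is not, there is a vector $v$ with $Q(v)$ odd and*
$$|v|^2\le a_{k+1}+\tfrac14\sum_{i\le k}a_i+\tfrac34\max_{i\le k}a_i .$$
*For $k=0$ the last two terms are zero.*

*Proof.* Write $K_{k+1}=K_k+\mathbb Ze$. On $K_k$, the function $x\mapsto Q(e+x)\equiv Q(e)+B(e,x) \pmod 2$ is affine and not identically zero. So the vectors of $e+K_k$ with odd $Q$ form a coset of a sublattice $K'\subset K_k$ of index at most $2$. The flag $K'\cap K_i$ has the same numbers $a_i$, except that at most one is multiplied by $4$. Apply the rounding bound to $K'$. ∎

## 5. Proof of Theorem 5

### Step 1. There is no 9-vector

Suppose $Q(w)=9$. By (P3), $\varepsilon=0$. So $N_4=0$, and $b=B/3$ is integral, with $b(x,x)=\frac23Q(x)$.

If $Q(x)=12$, then $18\mid B(x,w)$ by (P2) and (P3). One of $Q(x\pm w)$ is then $21$ or $3$, contradicting (P1). So $N_{12}=0$.

By (P3), reflections in $9$-vectors preserve $L$. The $9$-vectors therefore form a simply laced root system of rank at most $n\le20$. Its components have Coxeter number at most $38$, so $N_9\le38n$.

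We claim that $N_6\le12n$. Non-proportional $6$-vectors have $b\in\{\pm1,\pm2\}$, since $Q$ omits $12$ and $3$.

Suppose first that $\pm2$ does not occur. Fix a $6$-vector $u_0$, if there is one. From each other pair $\pm u$ of $6$-vectors, choose the one with $b(u,u_0)=1$. Then $Q(u-u_0)=9$. For distinct chosen $u,u'$, (P3) gives $b(u,u')\equiv b(u_0,u')=1\pmod 3$, so $b(u,u')=1$. The Gram matrix of $u_0$ and the chosen vectors has $4$ on the diagonal and $1$ elsewhere. It is nonsingular, so $N_6\le2n$.

Otherwise there are $6$-vectors with $u_0+u_1+u_2=0$. The products with them of any $6$-vector other than the $\pm u_i$ sum to zero, so they are $\pm(1,1,-2)$ in some order. Thus every $6$-vector lies, up to sign, in one of the three sets
$$S_i=\{u: Q(u)=6,\ b(u,u_i)=-2\}.$$
The set $S_i$ is stable under $u\mapsto u^*=-u-u_i$. If $u'\in S_i\setminus\{u,u^*\}$, then $b(u',u)+b(u',u^*)=2$, which forces $b(u',u)=1$. So the nonzero vectors $u+u_i/2$, for $u\in S_i$, are pairwise opposite or orthogonal. Hence $|S_i|\le2n$, and the claim follows.

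Now $\sigma\le1+(12\cdot0.00667+38\cdot0.00047)n<1+n/10$. This contradicts (4) and (5).

### Step 2. There is no 15-vector

Suppose $Q(w)=15$. If $Q(p)=4$, then $6\mid B(p,w)$ by (1) and (P2). One of $Q(p\pm w)$ then lies in $\{19,13,7,1\}$, which is impossible. So $N_4=0$, and (4) applies.

**Case (a): there is a $6$-vector $z$.** For every $6$-vector $u$ and every $15$-vector $w'$, we claim that
$$B(u,w')\in\{\pm3,\pm6\}. \tag{7}$$
We may assume $\beta=B(u,w')\ge0$. It is a multiple of $3$, and $\beta\le18$ by Cauchy–Schwarz.

- If $\beta=0,12,18$, then $Q(w'-u)=21,9,3$ respectively.
- If $\beta=15$, then $Q(w'-2u)=9$.
- If $\beta=9$, then $Q(w'-u)=12$ and $B(w'-u,u)=-3$.

These are excluded by (P1), Step 1 and (P2), which proves (7).

Two $6$-vectors have $B\in6\mathbb Z$, since $Q$ omits $9$ and $3$. So the $6$-vectors form a simply laced root system. By (7), the linear form $B(\cdot,w)/3$ takes only the values $\pm1,\pm2$ on it. In the resulting positive system no root has height $3$. All components are therefore $A_1$ or $A_2$, and $N_6\le3n$.

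The $12$-vectors form an even set by (P2). Suppose three pairwise non-proportional ones $x,y,y'$ were congruent modulo $2L$. By Lemma 8, $(x+y)/2$, $(x-y)/2$ and $(x+y')/2$ would be independent roots in a single component, which is impossible. Hence $N_{12}\le4\cdot2^{\min(n,10)}$.

By Lemma 8, each class modulo $2L$ contains at most two $10$-vectors. A $10$-vector $x$ has $B(x,z)\in\{0,\pm6\}$, because $Q(x\pm z)\notin\{13,7,4,1\}$. Suppose two $10$-vectors $x,y$ have $B(x,y)$ odd. Then one of $x\pm y$ has odd $Q\le19$, so it is a $15$-vector. By (7), exactly one of $x,y$ is orthogonal to $z$. The $10$-vectors thus split into two even sets, according to whether they are orthogonal to $z$. Hence $N_{10}\le\min(2^{n+1},4096)$.

The last two terms of $\sigma$ therefore total at most $0.00047\cdot2^n$ if $n\le10$, and at most $0.861$ if $n\ge11$. In both cases this is less than $0.079n$. So $\sigma<1+0.0201n+0.079n<1+n/10$, a contradiction.

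**Case (b): $N_6=0$.** Every nonzero vector now has $|v|^2\ge10/3$. As $\det L\le1$, we get $\gamma_n\ge10/3$, so $n\ge18$.

Let $R\subset L/2L$ be the radical of $B$, so that $|R|\le2^{22-n}$. By (P2) and Lemma 8, $N_{12}\le2|R|$.

Half of the $10$-vectors have $\varepsilon=1$, and these are distinct modulo $2L$ by Lemma 8. Choose one of them from each coset of $R$ that they meet, and call the resulting set $C$. Then $N_{10}\le2|R||C|$.

For distinct $x,y\in C$ we have $B(x,y)\equiv2\pmod3$. Also $|B(x,y)|\le10$, since $Q(x\pm y)\ge10$. The values $-7$ and $-1$ are excluded by (P1). The value $8$ would give $Q(x-y)=12$, and so $x-y\in R$ modulo $2L$. The cosine $B(x,y)/20$ is therefore a root of
$$f(t)=(t+\tfrac12)(t+\tfrac15)(t-\tfrac1{10})(t-\tfrac14)=G_4+\tfrac7{20}G_3+\tfrac{13}{100}G_2+\tfrac{133}{4400}G_1+\tfrac{73}{22000}.$$
Here
$$G_1=t,\quad G_2=t^2-\tfrac1{20},\quad G_3=t^3-\tfrac3{22}t,\quad G_4=t^4-\tfrac14t^2+\tfrac1{176}$$
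are the monic Gegenbauer polynomials for the unit sphere of $\mathbb R^{20}\supset L\otimes\mathbb R$. They are positive definite kernels. As in [DGS], summing $f$ over $C\times C$ gives
$$|C|\,f(1)\ge\tfrac{73}{22000}|C|^2.$$
Since $f(1)=1.215$, we get $|C|\le366$.

Thus $\sigma\le1+0.136\cdot2^{22-n}$. This is less than $3.2$ for $n=18$, and less than $2.1$ for $n=19,20$. Again (4) is contradicted.

After Steps 1 and 2 we know that
$$\text{every vector with odd } Q \text{ has } Q\ge25,\text{ that is, } |v|^2\ge25/3. \tag{8}$$

### Step 3. If $n\le12$, then $L$ is even

Choose a Korkine–Zolotarev flag: $K_i/K_{i-1}$ is generated by a shortest vector of the projected lattice $L/K_{i-1}$. Suppose $L$ is not even, and let $k<n$ be maximal with $K_k$ even. Then $k\le10$. For $i\le k+1$ and $m=n-i+1\le13-i$, we have
$$a_i\le\gamma_m(\det K_{i-1})^{-1/m}.$$
In particular $a_1<2.64$, so $a_1\le2$ by the list of values of $Q$. Lemma 6 and the Hermite constants give the following bounds for $i\le k+1$.

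| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $a_i\le$ | 2 | 2.51 | 2.38 | 2.25 | 2 | 2 | 2 | 1.65 | 1.42 | 1.26 | 1.16 |

There is one exception: when $n=7$ we only get $a_7\le3$. For $i=6,7,8$ we have used, respectively,
$$\tfrac32\gamma_m^m\le2^m\ \ (m\le7),\qquad 3\gamma_m^m\le2^m\ \ (2\le m\le6),\qquad \tfrac32\gamma_m^m\le1.65^m\ \ (m\le5).$$

Lemma 9 now gives a vector $v$ with odd $Q$ and the following norm. The entry for $k=6$ allows for $a_7=3$.

| $k$ | $\le5$ | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| $Q(v)/3\le$ | 7.18 | 8.17 | 7.32 | 7.50 | 7.70 | 7.91 |

Each entry is less than $25/3$, contradicting (8).

### Step 4. The case $13\le n\le20$ does not occur

Let $F\subset L$ be the saturation of the span of all $4$-vectors and $6$-vectors.

**$F$ is even.** Choose a basis $x_1,\dots,x_r$ of $F\otimes\mathbb Q$ among these vectors, and let $K_i$ be the saturation of $\langle x_1,\dots,x_i\rangle$. Then all $a_i\le2$. Suppose $K_k$ is even and $K_{k+1}$ is not. Then $k\le10$.

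If $x_{k+1}$ does not generate $K_{k+1}/K_k$, then $a_{k+1}\le\frac12$. Lemma 9 gives a vector with odd $Q$ and $|v|^2\le\frac12+5+\frac32=7$, contradicting (8).

Suppose $x_{k+1}$ does generate. By rounding, $K_k$ has a basis of vectors $e$ with $|e|^2\le2+\frac92$, hence with $Q(e)\le18$. For one of them $B(x_{k+1},e)$ is odd. Then one of $Q(x_{k+1}\pm e)$ is odd and at most $23$, again contradicting (8).

So $F$ is even, and $\operatorname{rank}F\le10$.

**Counting 4-vectors and 6-vectors.** The lattice $\Gamma(F)$ has rank at most $12$. Its roots are the six roots of $A_2$, three roots $(\alpha,p)$ for each $4$-vector $p$, and one root $(0,u)$ for each $6$-vector $u$.

Let $\Delta$ be the irreducible component containing $A_2$, of rank $c+2$. Let $r_\Delta$ be the number of its roots orthogonal to $A_2$. Then $|\Delta|=6+3N_4+r_\Delta$. All $A_2$ subsystems of $\Delta$ are conjugate, and we obtain the following table.

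| $\Delta$ | $A_{c+2}$ | $D_{c+2}$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $N_4$ | $2c$ | $4c-2$ | 18 | 30 | 54 |
| $r_\Delta$ | $c(c-1)$ | $2(c-1)(c-2)$ | 12 | 30 | 72 |

The other components have total rank at most $10-c$. A simply laced root system of rank at most $0,1,\dots,10$ has at most
$$0,\ 2,\ 6,\ 12,\ 24,\ 40,\ 72,\ 126,\ 240,\ 242,\ 246$$
roots respectively. Let $Z\le N_4N_6$ be the number of orthogonal pairs $(p,u)$ with $Q(p)=4$ and $Q(u)=6$. There are three cases.

1. If $c\le2$, then $N_4\le6$, $N_6\le246$ and $Z\le1476$.
2. If $c\ge3$ and $\Delta\ne E_8$, then $N_4\le38$, $N_6\le144$ and $Z\le5472$.
3. If $\Delta=E_8$, then $N_4=54$ and $N_6\le72+24=96$. The $4$-vectors are the minimal vectors of $E_6^*$, and each is orthogonal to $40$ roots of $E_6$. So $Z\le54(40+24)=3456$.

The quantity $768N_4+160N_6+\frac43Z$ is at most $45936$, $59520$ and $61440$ respectively. So in all cases
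$$768N_4+160N_6+\tfrac43Z\le61440. \tag{9}$$

**Counting 10-vectors and 12-vectors.** These vectors form an even set, since an odd value of $B$ would produce an odd value $Q\le23$. None lies in $2L$, so they occupy at most $1023$ classes modulo $2L$. By Lemma 8, no class contains both kinds. We bound the contribution of each class to $6N_{10}+N_{12}$.

If a class contains more than one pair $\pm x$ of $12$-vectors, these pairs are mutually orthogonal and lie in $F$, by Lemma 8. So a class of $12$-vectors contributes at most $20$.

A class with $k$ pairs of $10$-vectors contributes $12k$. By Lemma 8, it yields $2k(k-1)$ of the pairs counted by $Z$, namely the pairs $\big(\frac{x+y}2,\frac{x-y}2\big)$ whose first entry is a $4$-vector. Different classes yield different pairs. For every integer $k$,
$$12k\le20+\tfrac43\cdot2k(k-1),$$
because this inequality is equivalent to $(2k-5)(k-3)\ge0$.

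Summing over classes gives $6N_{10}+N_{12}\le20\cdot1023+\frac43Z$. By (9), the left side of (6) is at most
$$16384+20460+61440=98284<98304.$$
This contradiction completes the proof of Theorem 5. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Let $X$ be irrational with $\kappa_X\ge1/3$. By (2), $\det L\le1$. By (P1), nonzero vectors have $|v|^2\ge4/3>\gamma_2$, so $n\ne1,2$. If $n\ge3$, then Lemma 3, Proposition 4 and Theorem 5 show that $L$ is even. This is trivially true for $n=0$.

By (P0), $n\le10$. By (2) and (3), the lattice $\Gamma=\Gamma(L)$ has determinant $1/\kappa_X\le3$. So it is one of the six lattices of Lemma 6. The sublattice $A_2\subset\Gamma$ is unique up to isometry, except in $E_8\oplus A_2$, where it can lie in either summand. Since $A_0(X)=(A_2^\perp)(2)$, we obtain the seven rows.

Now let $X$ be any cubic in one of the rows. Then $Q$ is even on $A_0(X)$, which has odd index in $L$. So $L$ is even, and every labelling has discriminant divisible by $4$. Thus $X$ has no associated K3 surface. By the preceding paragraph, the row determines the pair $A_2\subset\Gamma$, and hence $(L,Q,\varepsilon)$. It therefore determines $A(X)$, which is the lattice
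$$M=\{(k,v)\in\mathbb Z\oplus L:\ k\equiv\varepsilon(v)\bmod 3\},\qquad (k,v)^2=\tfrac13\big(k^2+2Q(v)\big),\qquad \eta=(3,0).$$

Conversely, start from the pair $A_2\subset\Gamma$ of any row. Let $L=\Gamma/A_2$, let $Q$ be three times the projected norm, and let $\varepsilon$ be the class of the $A_2^*$-component. Then $Q$ is even and (1) holds. The formula above defines a positive definite integral lattice $M$ of rank at most $9$, in which $\eta^2=3$ and $\eta^\perp$ is an even lattice. It has no vector of square $2$, since that would require $Q=1$ or $Q=3$.

By [YY, Theorem 1.1], for any lattice $M$ with these properties and rank between $2$ and $10$, the cubics whose algebraic lattice contains $M\ni\eta$ primitively form a nonempty irreducible subvariety of codimension $\operatorname{rank}M-1$. Its very general member has $A(X)=M$. The rank one case is the very general cubic. ∎

**Proof of Corollary 2.** We use the following result of [G], which builds on [O]:

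> If $X$ is rational, then $T(X)$ is Hodge isometric to $T(S)(-1)$ for a projective K3 surface $S$.

The introduction of [G] writes this in terms of primitive cohomology. We need the statement for transcendental lattices, so we recall how it follows from the blow-up theorem [O, Theorem 3.3], which is reproved in [G].

That theorem concerns an algebra $G_Y\subset\operatorname{End}(T(Y)_{\mathbb Q})$ attached to a smooth projective rationally connected fourfold $Y$. Blowing up a point or a curve leaves the pair $(T(Y),G_Y)$ unchanged. Blowing up a surface $\Sigma$ replaces it by
$$\big(T(Y)\oplus T(\Sigma)(-1),\ G_Y\oplus\mathbb Q\cdot\mathrm{id}_{T(\Sigma)}\big).$$
By induction along a weak factorization starting from $\mathbb P^4$, the primitive idempotents of $G_Y$ split $T(Y)$ into lattices $T(\Sigma_j)(-1)$. Since $h^{3,1}(X)=1$, a rational $X$ has $T(X)\cong T(\Sigma)(-1)$ for a single surface with $p_g(\Sigma)=1$. By Morrison [M], the transcendental lattice of such a surface is that of a K3 surface.

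The cubics in the table have no associated K3 surface, so they are irrational. Together with Theorem 1 and the quoted result, this proves (1). It also shows that the maximum in (2) is $1$ and is attained exactly in the first row. The cubics in that row have an Eckardt point by [L]. Conversely, a cubic with an Eckardt point and $\rho_X=6$ has the same algebraic lattice as the very general such cubic. By [L], it lies in the first row. ∎

## References

- [AHTV] N. Addington, B. Hassett, Y. Tschinkel, A. Várilly-Alvarado, *Cubic fourfolds fibered in sextic del Pezzo surfaces*, Amer. J. Math. 141 (2019); arXiv:1606.05321.
- [AT] N. Addington, R. Thomas, *Hodge theory and derived categories of cubic fourfolds*, Duke Math. J. 163 (2014).
- [B] H. F. Blichfeldt, *The minimum value of quadratic forms, and the closest packing of spheres*, Math. Ann. 101 (1929).
- [BRS] M. Bolognesi, F. Russo, G. Staglianò, *Some loci of rational cubic fourfolds*, Math. Ann. 373 (2019).
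- [CE] H. Cohn, N. Elkies, *New upper bounds on sphere packings I*, Ann. of Math. 157 (2003).
- [CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, Springer.
- [DGS] P. Delsarte, J.-M. Goethals, J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata 6 (1977).
- [F] A. Fay, *Hasse obstructions to rationality for special fourfolds*, arXiv:2609.06759.
- [G] J. Guéré, *Integral Hodge structures and atoms of fourfolds*, arXiv:2610.40811.
- [H1] B. Hassett, *Some rational cubic fourfolds*, J. Algebraic Geom. 8 (1999).
- [H2] B. Hassett, *Special cubic fourfolds*, Compositio Math. 120 (2000).
- [H3] B. Hassett, *Cubic fourfolds of discriminant 24 and rationality*, arXiv:2411.04222.
- [KKPY] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.
- [KT] M. Kontsevich, Y. Tschinkel, *Specialization of birational types*, Invent. Math. 217 (2019).
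- [L] R. Laza, *Maximally algebraic potentially irrational cubic fourfolds*, arXiv:1805.04063.
- [M] D. R. Morrison, *Isogenies between algebraic surfaces with geometric genus one*, Tokyo J. Math. 10 (1987).
- [O] OpenAI, *Irrational cubic fourfolds with geometric K3 categories*, preprint, 24 September 2026, github.com/openai/math.
- [RS1] F. Russo, G. Staglianò, *Congruences of 5-secant conics and the rationality of some admissible cubic fourfolds*, Duke Math. J. 168 (2019).
- [RS2] F. Russo, G. Staglianò, *Trisecant flops, their associated K3 surfaces and the rationality of some cubic fourfolds*, J. Eur. Math. Soc. 25 (2023).
- [V1] C. Voisin, *Théorème de Torelli pour les cubiques de $\mathbb P^5$*, Invent. Math. 86 (1986).
- [V2] C. Voisin, *Some aspects of the Hodge conjecture*, Jpn. J. Math. 2 (2007).
- [YY] S. Yang, X. Yu, *On lattice polarizable cubic fourfolds*, arXiv:2103.09132.
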